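\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Anisotropic Weingarten hypersurfaces]{Alexandrov's theorem fails for anisotropic Weingarten hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrov's sphere theorem holds for every elliptic relation between the principal curvatures. We show that its anisotropic analogue is false in every dimension. Suppose an elliptic relation is satisfied by a round cylinder and fails one explicit second order identity there. We construct anisotropies, arbitrarily $C^\infty$-close to the Euclidean one, for which the relation has a closed embedded solution diffeomorphic to $\Sp^1\times\Sp^{n-1}$. In every wedge we also construct embedded free boundary solutions, for an even anisotropy, which are not truncated Wulff shapes. For surfaces in $\R^3$ we prove that elliptic linear Weingarten relations admitting a cylinder remain rigid.
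\end{abstract}

\maketitle

\section{Introduction}

The surface energy of a crystal depends on the direction of the normal, and the role of the round sphere is then played by the Wulff shape. A basic problem is to decide which characterizations of the sphere survive in this setting.

The best known of them is Alexandrov's theorem \cite{Alex}. It is usually quoted for constant mean curvature, but the reflection method proves much more. A closed connected embedded hypersurface whose principal curvatures satisfy an elliptic relation $f(\kappa_1,\dots,\kappa_n)=0$ is a sphere; see also Korevaar \cite{Kor}. Montiel and Ros \cite{MR} gave another proof for the $r$-th mean curvatures, based on the Minkowski formulae and the Heintze--Karcher inequality.

A general Wulff shape has no planes of symmetry, and only the second method has been carried over. He, Li, Ma and Ge \cite{HLMG} used it for closed hypersurfaces of constant $r$-th anisotropic mean curvature $H_r^F$, and Roth and Upadhyay \cite{RU} for certain linear relations among these curvatures. Jia, Wang, Xia and Zhang \cite{JWXZ1,JWXZ2} treated half-spaces and convex cones. Ma, Ma and Yang \cite{MMY} treated capillary hypersurfaces in a wedge, and their paper is our starting point. All these equations are linear in $H_1^F,\dots,H_n^F$. Is this only a limitation of the method? For surfaces of genus zero it is, by the uniqueness theorem of G\'alvez and Mira \cite{GM}. We show that for embedded hypersurfaces it is not.

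We first fix the setting. Throughout, $n\ge2$. A \emph{gauge} is a smooth positive function $F$ on $\Sp^n$ with $A_F=\nabla^2F+F\,I>0$. The image of $\Phi(\xi)=\nabla F(\xi)+F(\xi)\xi$ bounds a convex body $K$, and the translates and dilates of $\partial K$ are the \emph{Wulff shapes}. For a hypersurface $\Sigma\subset\R^{n+1}$ with outward unit normal $\nu$, put $\nu^F=\Phi(\nu)$. The eigenvalues $\kappa^F=(\kappa^F_1,\dots,\kappa^F_n)$ of $S_F=d\nu^F$ are the anisotropic principal curvatures. A \emph{wedge} is a set $\mathbf W=\{\inner{x,n_1}<0,\ \inner{x,n_2}<0\}$, where $n_1,n_2$ are independent unit vectors. A hypersurface in $\overline{\mathbf W}$ has \emph{anisotropic free boundary} if its boundary lies in $\partial\mathbf W$ and $\inner{\nu^F,n_i}=0$ along the $i$-th face.

Let $f$ be a smooth symmetric function on a symmetric open subset of $\R^n$. We assume that the relation $f=0$ is satisfied by a cylinder and is elliptic there:
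\begin{equation}\label{eq:cyl}
f(\kappa^*)=0,\qquad f_i(\kappa^*)>0\ \ (1\le i\le n),\qquad \kappa^*=(\lambda,\dots,\lambda,0),\quad\lambda>0 .
\end{equation}
Subscripts on $f$ denote partial derivatives. At points $(\kappa_1,\dots,\kappa_1,\kappa_n)$ with $\kappa_1\ne\kappa_n$ define
\begin{equation}\label{eq:B}
\B=f_n^2f_{11}-2f_1f_nf_{1n}+f_1^2f_{nn}+\frac{2f_1f_n(f_n-f_1)}{\kappa_1-\kappa_n}.
\end{equation}
This vanishes when $f$ is a linear combination of the elementary symmetric functions $\sigma_0,\dots,\sigma_n$, since then $f_{11}=f_{nn}=0$ and $f_n-f_1=(\kappa_1-\kappa_n)f_{1n}$. For generic $f$ it does not vanish.

\begin{theorem}\label{thm:closed}
Assume \eqref{eq:cyl} and $\B(\kappa^*)\neq0$. Then every $C^\infty$-neighbourhood of the constant $1$ contains a gauge $F$ for which there is a smooth closed embedded hypersurface $\Sigma\subset\R^{n+1}$, diffeomorphic to $\Sp^1\times\Sp^{n-1}$, with $f(\kappa^F)=0$.
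\end{theorem}

\begin{remark}
The theorem applies to
\[
\sum_i\kappa_i^F+c\Big(\sum_i(\kappa_i^F)^2\Big)^{1/2}=1,\qquad 0<|c|<1,
\]
for which $\B(\kappa^*)=c(c^2-1)\lambda^{-1}(n-1)^{-3/2}$. The left side is uniformly elliptic, homogeneous of degree one, and convex or concave. For small $c$ it is as close to the mean curvature as we please. For $F\equiv1$ the only closed connected embedded solutions are spheres. For suitable gauges arbitrarily close to $1$ there are embedded tori in $\R^3$. So there can be no anisotropic replacement for the reflection method that uses only the ellipticity of the equation.
\end{remark}

In a wedge, embedded free boundary hypersurfaces of constant $H_r^F$ are truncated Wulff shapes \cite[Theorem 1.6]{MMY}. This also fails for general relations, even when $F$ is a norm.

\begin{theorem}\label{thm:wedge}
Assume \eqref{eq:cyl} and $\B(\kappa^*)\ne0$. For every wedge $\mathbf W\subset\R^{n+1}$ there are an even gauge $F$ and a smooth compact embedded hypersurface $\Sigma\subset\overline{\mathbf W}$ with anisotropic free boundary and $f(\kappa^F)=0$, which is not part of a Wulff shape. It is diffeomorphic to $[0,1]\times\Sp^{n-1}$, joins the two faces and misses the edge. The gauge can be taken in any given $C^\infty$-neighbourhood of $1$ if the opening angle is small enough.
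\end{theorem}

For surfaces, $\B\neq0$ means that the relation, drawn in the $(H_1^F,H_2^F)$-plane, has nonzero curvature. When it is a straight line we prove rigidity, with no sign condition on the coefficient of $H_2^F$.

\begin{theorem}\label{thm:linear}
Let $F$ be a gauge on $\Sp^2$, $\lambda>0$ and $b\in\R$. Let $\Sigma\subset\R^3$ be a smooth compact connected embedded surface. Suppose that $\Sigma$ is closed, or that it has anisotropic free boundary in a wedge and is transversal to the faces and the edge. If
\[
\kappa_1^F+\kappa_2^F+b\,\kappa_1^F\kappa_2^F=\lambda,\qquad 1+b\kappa_i^F>0\quad(i=1,2),
\]
then $\Sigma$ is part of a Wulff shape.
\end{theorem}

Together these theorems settle the following family of equations.

\begin{corollary}\label{cor:trace}
Let $h$ be real analytic on an open interval containing $[0,\infty)$, with $h'>0$. Consider surfaces in $\R^3$ satisfying $h(\kappa_1^F)+h(\kappa_2^F)=h(\lambda)+h(0)$. The following are equivalent.
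\begin{enumerate}
\item For all $\lambda>0$ and all gauges, closed connected embedded solutions are Wulff shapes.
\item For all $\lambda>0$, all gauges and all wedges, free boundary solutions as in Theorem \ref{thm:linear} are parts of Wulff shapes.
\item The function $1/h'$ is a polynomial of degree at most two.
\end{enumerate}
\end{corollary}

\begin{remark}
As in \cite{MMY}, the change of gauge $F\mapsto F-\inner{k^F,\cdot}$ extends Theorem \ref{thm:linear} to the capillary condition $\inner{\nu^F,n_i}=\inner{k^F,n_i}$ with $k^F$ in the interior of $K$. We leave two questions open: whether the gauge in Theorem \ref{thm:closed} can be even, and what happens for a nonlinear relation with $\B(\kappa^*)=0$.
\end{remark}

Our examples are slowly bent unduloids. An unduloid is under tension, so it can bend only if a force acts on it sideways. For $F=1+\eps\psi$ there is no such force at order $\eps$. At order $\eps^2$ a rapidly oscillating $\psi$ produces a force proportional to $\B$. We show that, as a function of the direction of the axis, this force can be prescribed freely enough to steer the unduloid around a closed curve.

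Gluing Delaunay pieces modulo finitely many obstructions per period goes back to Kapouleas \cite{Kap}. The closest construction we know is that of Caldiroli and Musso \cite{CM}, who bent unduloids into embedded tori whose mean curvature is a prescribed function of position. Our equations are translation invariant, so the force needs a different source. We compute it using the weak continuity of Jacobian minors (see \cite{Ball}). The axis follows a closed curve without parallel tangents, of the kind studied by Ghomi and Solomon \cite{GS}.

Section \ref{sec:pre} describes the unduloids and their linearized operator. In Section \ref{sec:force} we compute and prescribe the force. Sections \ref{sec:closed} and \ref{sec:wedge} prove Theorems \ref{thm:closed} and \ref{thm:wedge}. Section \ref{sec:linear} proves Theorem \ref{thm:linear} and Corollary \ref{cor:trace}.

\section{Preliminaries}\label{sec:pre}

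\subsection{Conventions}
Until the end of Section \ref{sec:wedge} we assume \eqref{eq:cyl} and $\B(\kappa^*)\neq0$. After a dilation, $\lambda=1$. By Glaeser's theorem \cite{Gla}, $f$ is locally a smooth function of $\sigma_1,\dots,\sigma_n$. Hence $f(\kappa^F)$ is a smooth function of the endomorphism $S_F=A_F(\nu)S$, where $S=d\nu$. The equation $f(\kappa^F)=0$ is elliptic when $\kappa^F$ is near $\kappa^*$, so its $C^{2,1/2}$ solutions with such curvatures are smooth.

We write $\R^{n+1}=\R^3\times\R^{n-2}$ and let $O(3)$ and $O(n-2)$ act on the two factors. Fix orthonormal vectors $e,d\in\R^3$. Put $E=\Sp^n\cap e^\perp$ and $\T=\R/2\pi\mathbb Z$. The variable on $E$ is $\omega$, and $\Delta$ is the Laplacian of $E$. Integrals with no domain indicated are over $\T\times E$ with respect to $d\theta\,d\omega$.

\subsection{Unduloids}
For $F=1$ the hypersurface $se+r(s)\omega$ has curvatures
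\[
\kappa_1=\dots=\kappa_{n-1}=\frac1{r\sqrt{1+r_s^2}},\qquad \kappa_n=-\frac{r_{ss}}{(1+r_s^2)^{3/2}} .
\]
Near $r\equiv1$ the relation $f=0$ is an autonomous second order equation, invariant under $s\mapsto-s$. Its linearization is $r_{ss}=-k_0^2(r-1)$ with $k_0^2=(n-1)f_1(\kappa^*)/f_n(\kappa^*)$. So for small $a$ the solution with $r(0)=1+a$ and $r_s(0)=0$ is even and periodic. We write it as $\rho_a(\theta)$ with $\theta=k_as\in\T$. Both $\rho_a$ and $k_a$ are smooth in $a$, and in every $C^j$ norm
\begin{equation}\label{eq:small}
\rho_a=1+a\cos\theta+O(a^2),\qquad \kappa_n=ak_0^2\cos\theta+O(a^2).
\end{equation}
These are the Weingarten unduloids; for $n=2$ see \cite{ST,FM}. From now on $a>0$ is small, and we often omit it from the notation. Note that $\kappa_n$ has finitely many zeros in $\T$, that $\rho_\theta<0$ on $(0,\pi)$, and that $\B\ne0$ along the unduloid. The constants
\begin{equation}\label{eq:m}
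m_0=\rho_{\theta\theta}(0),\qquad m_1=k^{-1}+k\rho(0)\rho_{\theta\theta}(0)
\end{equation}
are nonzero.

\subsection{The linearized operator}
Let $N(u,k,F)$ be the function $f(\kappa^F)$ of the hypersurface
\[
(\theta,\omega)\longmapsto \theta e/k+(\rho_a(\theta)+u(\theta,\omega))\,\omega .
\]
Let $L=L_a$, $N_k$ and $N_F$ be the partial derivatives of $N$ at $(0,k_a,1)$. Then
\begin{equation}\label{eq:NF}
N_F\psi=\tr(f'A_\psi S),\qquad A_\psi=(\nabla^2\psi+\psi I)(\nu),
\end{equation}
where $f'$ is the endomorphism with eigenvalues $f_i$ in the principal directions.

The operator $L$ commutes with the isometries of $E$ and with $\theta\mapsto-\theta$. By translation invariance it annihilates $\rho_\theta$ and the linear functions of $\omega$. It therefore has the form
\begin{equation}\label{eq:L}
Lu=-w^{-1}(p\,u_\theta)_\theta-c\,(\Delta+n-1)u
\end{equation}
with positive even functions $w,p,c$ on $\T$ and $p(0)=1$. As $a\to0$, these tend to positive constants and $L$ tends to
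\[
L_0=-f_1(\kappa^*)\big((n-1)\partial_\theta^2+\Delta+n-1\big).
\]

\begin{lemma}\label{lem:inv}
For small $a>0$ the map
\[
(u,\dot k,\alpha,\alpha_0)\longmapsto Lu+\dot kN_k-\inner{\alpha,\omega}-\alpha_0\rho_\theta
\]
is an isomorphism onto $C^{1/2}(\T\times E)$. Here $\dot k,\alpha_0\in\R$, $\alpha\in e^\perp$, and $u\in C^{2,1/2}(\T\times E)$ is $L^2$-orthogonal to $\cos\theta$, $\sin\theta$ and the linear functions of $\omega$. The same holds with $W^{2,2n}$ and $L^{2n}$ in place of the H\"older spaces. The preimage of $g$ has $\alpha=0$ and $\alpha_0=0$ if and only if $\int wg\,\omega=0$ and $\int wg\rho_\theta=0$.
\end{lemma}

\begin{proof}
The kernel of the self-adjoint operator $L_0$ is spanned by $\cos\theta$, $\sin\theta$ and the linear functions. By \eqref{eq:small}, $N_k/a\to2k_0f_n(\kappa^*)\cos\theta$ and $\rho_\theta/a\to-\sin\theta$. After rescaling $\dot k$ and $\alpha_0$, the map thus converges to an isomorphism as $a\to0$. For the last statement, integrate against $w\omega$ and $w\rho_\theta$. Use \eqref{eq:L} and the fact that $N_k$ is an even function of $\theta$ alone.
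\end{proof}

\section{The force exerted by the anisotropy}\label{sec:force}

\subsection{The first order}
We first show that the unduloid persists to first order under every change of gauge.

\begin{lemma}\label{lem:first}
For every $\psi\in C^\infty(\Sp^n)$ there is a unique pair $(u_1,k_1)$, with $u_1$ normalized as in Lemma \ref{lem:inv}, such that
\begin{equation}\label{eq:first}
Lu_1+k_1N_k+N_F\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
We must show that $\int w\,N_F\psi\,\omega=0$ and $\int w\,N_F\psi\,\rho_\theta=0$. Only the values of $\psi$ near $E$ matter. Expand $\psi$ in spherical harmonics on each parallel. By rotational symmetry, the first integral involves only the part of degree one, and the second only the part of degree zero.

\textbf{Degree one.} Let $\psi(\nu)=g(\inner{\nu,e})\inner{\nu,y}$ with $y\perp e$. Translate the parallel of the unit sphere at height $\sigma$ by $\eps g(\sigma)y$. Near $E$, the resulting hypersurface has support function $F_\eps=1+\eps\psi+O(\eps^2)$. Let $\sigma(s)=\inner{\nu,e}$ on the unduloid, and translate its parallel at height $s$ by $\eps G(s)y$, where $G_s=g'(\sigma(s))$.

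Since $r_s=-\sigma/\sqrt{1-\sigma^2}$, the two new hypersurfaces have parallel tangent planes at the points with coordinates $(\sigma(s),\omega)$ and $(s,\omega)$. The anisotropic normal of the deformed unduloid is therefore
\[
\sigma(s) e+\sqrt{1-\sigma(s)^2}\,\omega+\eps g(\sigma(s))y .
\]
Its anisotropic principal curvatures are $\sqrt{1-\sigma^2}/r$ and $\sigma_s$, which do not depend on $\eps$. Differentiating in $\eps$ gives $N_F\psi=-L(G\inner{y,\omega})$. The function $pG_\theta$ is periodic, so \eqref{eq:L} gives $\int w\,N_F\psi\,\omega=0$.

\textbf{Degree zero.} Let $F_\eps=1+\eps g(\inner{\nu,e})$. On a hypersurface of revolution let $P$ be the distance of $\nu^{F_\eps}$ from the axis; it is a function of $r_s$. The anisotropic curvatures satisfy $\kappa_1=P/r$ and $P_s=\kappa_nr_s$. Hence $\partial_s\kappa_1=(\kappa_n-\kappa_1)r_s/r$. Write the relation as $\kappa_n=\ell(\kappa_1)$, where $\ell(1)=0$ and $\ell'(1)<0$. Then
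\[
\log P+\int_1^{\kappa_1}\frac{\ell(\kappa)\,d\kappa}{\kappa(\kappa-\ell(\kappa))}
\]
is a first integral in the $(r,r_s)$-plane. For $\eps=0$ it has a nondegenerate maximum at $(1,0)$. The orbit of the unduloid is thus a regular closed level curve, and it persists smoothly for small $\eps$. Differentiating this family of periodic solutions gives $Lu+\dot kN_k+N_F\psi=0$ with $u$ periodic. Hence $\int w\,N_F\psi\,\rho_\theta=0$.
\end{proof}

We can now define a smooth function $Q[\psi]=Q_a[\psi]$ on $\T\times E$ by
\begin{equation}\label{eq:Q}
N(\eps u_1,\ k_a+\eps k_1,\ 1+\eps\psi)=\eps^2Q[\psi]+O(\eps^3).
\end{equation}

\subsection{The second order for oscillating gauges}
Let $\xi\in\R^{n+1}$ be nonzero. At a point of the unduloid, split its tangential part $\xi^T$ into the component $\xi_\parallel$ along the parallel and the component $\xi_m$ along the meridian. The gradient of $\inner{\xi,\nu}$ is $S\xi^T$. It vanishes only on a null set, because the Gauss map is a local diffeomorphism where $\kappa_n\ne0$. Off this null set define
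\begin{equation}\label{eq:q}
q(\xi)=\frac{\B}{4}\left(\frac{\kappa_1\kappa_n(\kappa_1-\kappa_n)\,|\xi_\parallel|^2\,|\xi_m|^2}{f_1\kappa_1^2|\xi_\parallel|^2+f_n\kappa_n^2|\xi_m|^2}\right)^{2}.
\end{equation}
For unit $\xi$ we have $|q(\xi)|\le C\kappa_n^2$, with $C$ independent of $a$.

\begin{proposition}\label{prop:osc}
Let $\xi_1,\dots,\xi_J$ be pairwise nonparallel unit vectors, let $\chi_j\in C^\infty(\Sp^n)$, and put
\begin{equation}\label{eq:psi}
\psi_\Lambda(\nu)=\Lambda^{-2}\sum_j\chi_j(\nu)\cos(\Lambda\inner{\xi_j,\nu}).
\end{equation}
Then for $R\in O(n+1)$, as $\Lambda\to\infty$,
\[
Q_a[\psi_\Lambda\circ R]\longrightarrow\sum_j\chi_j(R\nu)^2\,q(R^{-1}\xi_j)
\]
in the sense of distributions on $\T\times E$. The convergence is uniform in $R$ and locally uniform in $a$.
\end{proposition}

\begin{proof}
Uniformity follows if we allow $(R,a)$ to run through a convergent sequence as $\Lambda\to\infty$. The argument below is unchanged by this, since all coefficients and phases then converge smoothly. We therefore write it for fixed $a$ and $R=I$.

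Put $C_j=\cos(\Lambda\inner{\xi_j,\nu})$. The phases $\inner{\xi_j,\nu}$ and $\inner{\xi_i\pm\xi_j,\nu}$, $i\neq j$, have nonzero gradient almost everywhere. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:RL}
C_j\rightharpoonup0,\qquad C_iC_j\rightharpoonup\tfrac12\delta_{ij}\qquad\text{weakly-$*$ in }L^\infty .
\end{equation}

\textbf{Step 1: the first variation of $S_F$.} We have $\psi_\Lambda\to0$ in $C^1$ and
\[
A_{\psi_\Lambda}=-\sum_j\chi_jC_j\,\xi_j^T\otimes\xi_j^T+O(\Lambda^{-1}).
\]
So $N_F\psi_\Lambda$ is bounded and tends weakly to $0$. By Lemma \ref{lem:inv}, $k_1\to0$ and $u_1\rightharpoonup0$ in $W^{2,2n}$. In particular $u_1\to0$ in $C^1$.

Let $X_\eps$ be the family of hypersurfaces in \eqref{eq:Q}, with gauges $1+\eps\psi_\Lambda$, and let $\dot S$ be the derivative of $S_F$ at $\eps=0$. Put $v=\inner{\omega,\nu}u_1$. The usual variation formula for the shape operator gives
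\[
\dot S=A_{\psi_\Lambda}S-\nabla^2v+o(1)\quad\text{uniformly},
\]
since the remaining terms are linear in $u_1$, $\nabla u_1$ and $k_1$. Equation \eqref{eq:first} says that $\tr(f'\dot S)=0$. We claim that
\begin{equation}\label{eq:Sdot}
\dot S=\sum_j\chi_jC_jM_j+o(1)\quad\text{in }L^2,
\end{equation}
where
\[
M_j=(g_jS\xi_j^T-\xi_j^T)\otimes S\xi_j^T,\qquad g_j=\frac{\inner{f'S\xi_j^T,\xi_j^T}}{\inner{f'S\xi_j^T,S\xi_j^T}} .
\]
Note that $M_j$ is bounded and $\tr(f'M_j)=0$.

To prove the claim, take a smooth function $0\le\zeta\le1$ which vanishes near the zeros of the fields $S\xi_j^T$ and equals $1$ off a set of measure at most $\delta$. Set $v^\sharp=\Lambda^{-2}\zeta\sum_jg_j\chi_jC_j$. Then
\[
\nabla^2v^\sharp=-\zeta\sum_jg_j\chi_jC_j\,S\xi_j^T\otimes S\xi_j^T+O(\Lambda^{-1}).
\]
Hence $|\tr(f'\nabla^2(v-v^\sharp))|\le C(1-\zeta)+o(1)$, while $v-v^\sharp\to0$ uniformly. The elliptic $W^{2,2}$ estimate gives $\|\nabla^2(v-v^\sharp)\|_{L^2}\le C\sqrt\delta+o(1)$, with $C$ independent of $\delta$. This proves \eqref{eq:Sdot}.

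\textbf{Step 2: the functions $\sigma_i$ contribute nothing.} We show that the coefficient of $\eps^2$ in $\sigma_i(S_F)$ tends to $0$ in distributions. Fix $t\in\R$ and put $Z_\eps=X_\eps+t\nu^F_\eps$. In local coordinates,
\begin{equation}\label{eq:minor}
\det(\partial_1Z_\eps,\dots,\partial_nZ_\eps,\nu)=\det(I+tS_F)\det(\partial_1X_\eps,\dots,\partial_nX_\eps,\nu),
\end{equation}
where $\nu$ is the unperturbed normal.

Expand $\nu_\eps=\nu+\eps\nu_1+\eps^2\nu_2+\cdots$, and similarly $X_\eps$ and $Z_\eps$. Then $\nu_1,\nu_2\to0$ uniformly, and $X_1,X_2\to0$ in $C^1$. Moreover
\[
Z_1=X_1+t\big(\nu_1+\nabla\psi_\Lambda(\nu)+\psi_\Lambda(\nu)\nu\big),\qquad Z_2=X_2+t\big(\nu_2+A_{\psi_\Lambda}\nu_1\big).
\]
So $Z_1,Z_2\to0$ uniformly, and $dZ_1$ is bounded in $L^2$.

The coefficient of $\eps^2$ on the left of \eqref{eq:minor} is a sum of Jacobian minors with smooth coefficients. Each contains one factor $dZ_2$ or two factors $dZ_1$. Multiply by a test function and integrate by parts once. The resulting integral is $O(\|Z_2\|_\infty+\|Z_1\|_\infty\|dZ_1\|_{L^2})$, which tends to $0$.

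On the right of \eqref{eq:minor}, the last determinant is smooth and nonzero at $\eps=0$, and its coefficients of $\eps$ and $\eps^2$ tend to $0$ uniformly. The coefficient of $\eps$ in $\det(I+tS_F)$ is bounded in $L^2$. Hence the coefficient of $\eps^2$ in $\det(I+tS_F)$ tends to $0$ in distributions. Since $t$ is arbitrary, so does that of each $\sigma_i(S_F)$.

\textbf{Step 3: the remainder.} For each $\theta$ there is a unique polynomial $P=c_0+c_1\sigma_1+c_2\sigma_2$ with the same value and gradient as $f$ at $\kappa(\theta)$. Its coefficients are smooth in $\theta$, and $c_2=(f_n-f_1)/(\kappa_1-\kappa_n)$. By Step 2, $P$ does not contribute to the limit of $Q$.

The function $f-P$ vanishes to second order at $\kappa(\theta)$. Its contribution to $Q$ is therefore half its Hessian, evaluated on the first variations of the eigenvalues. These variations are the eigenvalues of the parallel block of $\dot S$ and the meridian entry of $\dot S$. The Hessian is symmetric in the parallel variables, so the contribution is a quadratic form $\mathcal R(\dot S)$ with smooth coefficients. By \eqref{eq:Sdot} and \eqref{eq:RL}, it converges to $\frac12\sum_j\chi_j^2\,\mathcal R(M_j)$.

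The parallel block of $M_j$ has rank at most one. So only two eigenvalues move, with speeds $\dot\kappa_1$ and $\dot\kappa_n$ satisfying $f_1\dot\kappa_1+f_n\dot\kappa_n=0$. Thus
\[
\mathcal R(M_j)=\tfrac12\big(f_{11}\dot\kappa_1^2+2(f_{1n}-c_2)\dot\kappa_1\dot\kappa_n+f_{nn}\dot\kappa_n^2\big)=\frac{\B}{2f_1^2}\,\dot\kappa_n^2 .
\]
Finally, with $\xi=\xi_j$,
\[
\dot\kappa_n=(g_j\kappa_n-1)\kappa_n|\xi_m|^2=\frac{f_1\kappa_1\kappa_n(\kappa_n-\kappa_1)|\xi_\parallel|^2|\xi_m|^2}{f_1\kappa_1^2|\xi_\parallel|^2+f_n\kappa_n^2|\xi_m|^2}.
\]
So $\frac12\mathcal R(M_j)=q(\xi_j)$, as required.
\end{proof}

\subsection{Prescribing the force}
Let $\psi$ be $O(n-2)$-invariant. Let $R\in SO(3)$, and let $\tau=Re\in\Sp^2$ be the axis of the rotated unduloid. Define
\begin{equation}\label{eq:V}
V(R,a)=\frac{n}{m_1|E|}\int w\,Q_a[\psi\circ R]\,R\omega,\qquad
V_0(R,a)=-\frac1{m_0|E|}\int w\,Q_a[\psi\circ R]\,\rho_\theta .
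\end{equation}
By invariance, $V\in T_\tau\Sp^2$. We shall see that $\eps^2V$ and $\eps^2V_0$ are, to leading order, the changes of $\tau$ and $a$ over one period.

\begin{proposition}\label{prop:design}
Let $Y$ be an even polynomial function on $\Sp^2$, invariant under a finite group $\mathcal G\subset SO(3)$. Let $a_0>0$ be sufficiently small. Then for every $\delta_1>0$ there are $\delta_2\in(0,\delta_1]$ and a smooth $\mathcal G\times O(n-2)$-invariant function $\psi$ such that
\[
|V(R,a)-\nabla Y(\tau)\times\tau|\le\delta_1,\qquad |V_0(R,a)|\le\delta_2/4
\]
for all $R\in SO(3)$ and $|a-a_0|\le\delta_2$.
\end{proposition}

\begin{proof}
Let $\mu(\nu,\xi)$ be a smooth function on $\Sp^n\times\Sp^2$ which is even in $\xi$ and $O(n-2)$-invariant in $\nu$. For $R\in O(3)$ put
\begin{equation}\label{eq:D}
\big(D[\mu],D_0[\mu]\big)=\int_{\Sp^2}d\xi\int\mu(R\nu,\xi)\,q(R^{-1}\xi)\,w\,(R\omega,\rho_\theta).
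\end{equation}
These quantities depend only on $a$ and $\tau=Re$. So $D[\mu]$ is a vector field and $D_0[\mu]$ a function on $\Sp^2$, and both depend $O(3)$-equivariantly on $\mu$. For $\mu=1$ the field $D$ is invariant, hence zero. Also $D_0[1]=0$, because $\int_{\Sp^2}q(\xi)\,d\xi$ is even in $\theta$.

Let $H$ be a homogeneous harmonic polynomial on $\R^3$ of even degree $l\ge2$. Write $\nu'$ for the projection of $\nu$ to $\R^3$, and put
\[
\mu_H(\nu,\xi)=\operatorname{Hess}H(\nu')\,(\xi,\ \nu'\times\xi).
\]
The map $H\mapsto\mu_H$ is $SO(3)$-equivariant. By Schur's lemma, $D_0[\mu_H]$ is a multiple of $H$, and $D[\mu_H]$ is a combination of $\nabla H$ and $\nabla H\times\tau$. Here $\nabla$ is the gradient on $\Sp^2$. The element $-I\in O(3)$ changes the sign of $\mu_H$. So $D_0[\mu_H]$ is odd in $\tau$, and $D[\mu_H]$ is even as an $\R^3$-valued function. Since $H$ is even and $\nabla H$ is odd, we conclude that
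\begin{equation}\label{eq:cl}
D_0[\mu_H]=0,\qquad D[\mu_H]=c_l(a)\,\nabla H\times\tau .
\end{equation}

We claim that $c_l(a)\ne0$ for small $a>0$. By \eqref{eq:small} and \eqref{eq:q}, $a^{-2}q(\xi)$ is bounded. Wherever $\xi_\parallel\neq0$, it converges as $a\to0$ to a positive multiple of $\B(\kappa^*)\cos^2\theta\,\inner{\xi,e}^4$. The quadratic form $\mu_H(\nu,\cdot)$ is trace free, so $\int_{\Sp^2}\mu_H(\nu,\xi)\inner{\xi,\tau}^4d\xi$ is a positive multiple of $\mu_H(\nu,\tau)$. Hence $a^{-2}D[\mu_H](\tau)$ converges to a nonzero multiple of $\int_{\Sp^n\cap\tau^\perp}\mu_H(\nu,\tau)\nu'\,d\nu$.

The last integrand is homogeneous in $\nu'$. Up to a positive factor we may therefore integrate over the great circle $\nu(t)$ of $\Sp^2$ orthogonal to $\tau$, with $\dot\nu=\tau\times\nu$. There $\mu_H(\nu,\tau)=-\frac{d}{dt}\partial_\tau H(\nu)$. The Funk--Hecke formula gives $\oint H\,dt=2\pi P_l(0)H(\tau)$, where $P_l$ is the Legendre polynomial. Differentiating it in $\tau$ gives $\oint\partial_\tau H(\nu)\,\nu\,dt=-2\pi P_l(0)\nabla H(\tau)$. Thus
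\[
\oint\mu_H(\nu,\tau)\,\nu\,dt=\tau\times\oint\partial_\tau H(\nu)\,\nu\,dt=2\pi P_l(0)\,\nabla H\times\tau .
\]
Since $P_l(0)\ne0$ for even $l$, the claim follows.

Write $Y=Y_0+Y_2+Y_4+\cdots$ as a finite sum of spherical harmonics. Take $a_0$ so small that the corresponding $c_l(a_0)$ are nonzero, and set
\[
\mu=C+\frac{m_1(a_0)|E|}{n}\sum_{l\ge2}\frac{\mu_{Y_l}}{c_l(a_0)},
\]
with $C$ so large that $\mu>0$. This function is $\mathcal G$-invariant. We have $D_0[\mu]=0$ for every $a$, and $nD[\mu]/(m_1|E|)=\nabla Y\times\tau$ for $a=a_0$. By dominated convergence, the inner integral in \eqref{eq:D} is continuous in $(R,a,\xi)$. Choose $\delta_2\le\min(\delta_1,a_0/2)$ so that the last identity holds up to an error $\delta_1/2$ for $|a-a_0|\le\delta_2$.

By the same continuity, we can replace $d\xi$ by a $\mathcal G$-invariant finite sum of positive point masses, with an arbitrarily small error uniform in $(R,a)$. Merge antipodal points. We obtain nonparallel vectors $\xi_j$ with weights $t_j>0$. Put $\chi_j=(t_j\mu(\cdot,\xi_j))^{1/2}$. The group $\mathcal G$ permutes the terms of \eqref{eq:psi}, so $\psi_\Lambda$ is $\mathcal G\times O(n-2)$-invariant. By Proposition \ref{prop:osc}, $\psi=\psi_\Lambda$ has the required properties for large $\Lambda$.
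\end{proof}

\section{Closed embedded hypersurfaces}\label{sec:closed}

\subsection{The axis}
We use coordinates $(\varphi,z)$ on $\Sp^2$ and put
\[
\tau(\varphi,z)=(\sqrt{1-z^2}\cos\varphi,\ \sqrt{1-z^2}\sin\varphi,\ z),\qquad d_\varphi=(-\sin\varphi,\cos\varphi,0).
\]
In these coordinates the field $\nabla Y\times\tau$ has components $(Y_z,-Y_\varphi)$. Let $\mathcal G$ be the group of order six generated by the half-turns about $d_0$ and $d_{\pi/3}$. Consider the following problem for $U=(\varphi,z,\eta)$ on $[0,1]$ and a constant $T$:
\begin{gather}
U'=G(U,T):=(TY_z,\,-TY_\varphi,\ z),\label{eq:ode}\\
\varphi(0)=0,\qquad\varphi(1)=\pi/3,\qquad\eta(0)=\eta(1)=0.\label{eq:bc}
\end{gather}
We call a solution \emph{nondegenerate} if the linearized problem, with $T$ among the unknowns, has only the zero solution.

\begin{lemma}\label{lem:loop}
There is an even $\mathcal G$-invariant polynomial $Y$ for which \eqref{eq:ode}--\eqref{eq:bc} has a nondegenerate solution $(U_0,T_0)$ with $\varphi'>0$, $|z|<1$ and $1<T_0<2$.
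\end{lemma}

\begin{proof}
Put $z_0(\varphi)=\frac18-\frac12\cos3\varphi$ and $\varrho(\varphi)=1+\frac12\cos3\varphi$. The curve $z=z_0(\varphi)$ is disjoint from its antipodal image, which is $z=z_0(\varphi)-\frac14$. Near the first curve set $Y=(z-z_0)/\varrho$. This is invariant under $\varphi\mapsto-\varphi$ and $\varphi\mapsto2\pi/3-\varphi$, which are the negatives of the generators of $\mathcal G$. So $Y$ extends to a smooth even $\mathcal G$-invariant function on $\Sp^2$.

On the level curve $Y=c$ we have $z=z_0+c\varrho$ and $\varphi'=T/\varrho$. Since $\int_0^{\pi/3}z_0\varrho\,d\varphi=0$, the values $c=0$ and $T=\pi/3$ solve the problem. Consider the shooting map $(T,c)\mapsto(\varphi(1),\eta(1))$. Here $\varphi(1)$ depends only on $T$, with positive derivative, and $\partial_c\eta(1)>0$. So the solution is nondegenerate, and it persists under $C^2$-small changes of $Y$. Now approximate $Y$ in $C^2$ by a polynomial and average over $\mathcal G\times\{\pm I\}$.
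\end{proof}

Let $\gamma_0(t)=\int_0^t\tau$ along this solution. By \eqref{eq:bc}, both endpoints of $\gamma_0$ have height zero. The horizontal lines through them with directions $d_0$ and $d_{\pi/3}$ are normal to $\gamma_0$ and meet at an angle $\pi/3$. The half-turns about these lines extend $\gamma_0$ to a closed $C^1$ curve made of six arcs. The tangent of its horizontal projection turns monotonically through $2\pi$. The projection is therefore a convex curve, and the closed curve is embedded.

Fix $Y$ and a sufficiently small $a_0$. Let $\delta>0$ be a small constant to be chosen. Take $\psi$ and $\delta_2$ from Proposition \ref{prop:design} with $\delta_1=\delta^2$. For the rest of this section all functions are $O(n-2)$-invariant. The harmonics of degree at most one on $E$ then form a space of dimension three.

\subsection{Chains of unduloids}
Let $M$ be a large integer. Let $R(\varphi,z)\in SO(3)$ send $e$ to $\tau(\varphi,z)$ and $d$ to $d_\varphi$. Let $\iota$ be the half-turn about $d$. We call a function on $\R\times E$ \emph{symmetric} if it is invariant under $(\theta,\omega)\mapsto(2\theta_0-\theta,\iota\omega)$ for $\theta_0=0$ and for $\theta_0=2\pi M$. Fix a smooth function $\beta$ on $[0,2\pi]$, equal to $0$ near $0$ and to $1$ near $2\pi$.

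A \emph{chain} is specified by the following data:
\begin{itemize}
\item a number $T\in[1,2]$, which fixes $\eps=\sqrt{T/M}$ and $F=1+\eps\psi$;
\item nodes $(\varphi_j,z_j,a_j)$ for $0\le j\le M$, with $\varphi_0=0$, $\varphi_M=\pi/3$, $|a_j-a_0|\le\delta_2$, and $|z_j|$ bounded away from $1$;
\item shifts $y_j\in\R^3$ for $0\le j<M$;
\item a symmetric function $v\in C^{2,1/2}(\R\times E)$.
\end{itemize}
Put $x_j=(\varphi_{j+1}-\varphi_j,\ z_{j+1}-z_j,\ a_{j+1}-a_j,\ y_j)\in\R^6$. We always assume that $|x_j|$ and $\|v\|_{C^{2,1/2}}$ are $O(1/M)$.

On the period $I_j=[2\pi j,2\pi(j+1)]$, interpolate between the nodes $j$ and $j+1$ by means of $\beta(\theta-2\pi j)$. This defines functions $R(\theta)$ and $a(\theta)$. Let $(u_1,k_1)$ be given by Lemma \ref{lem:first} for $\psi\circ R(\theta)$ and $a(\theta)$. Set
\begin{gather*}
\gamma(0)=0,\qquad\gamma_\theta=R\Big(\frac{e}{k_a+\eps k_1}+\beta'(\theta-2\pi j)\,y_j\Big),\\
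X(\theta,\omega)=\gamma(\theta)+(\rho_a+\eps u_1+v)\,R\omega .
\end{gather*}

Near $\theta=0$ and $\theta=2\pi M$ the functions $R$ and $a$ are constant, and $\psi\circ R$ is $\iota$-invariant. By uniqueness, $u_1(-\theta,\iota\omega)=u_1(\theta,\omega)$ for these values of $R$ and $a$. So $X$ extends to a $C^{2,1/2}$ immersion of $\R\times E$ by half-turns about the two lines $\gamma(0)+\R d_0$ and $\gamma(2\pi M)+\R d_{\pi/3}$. Since $F$ is $\mathcal G$-invariant, the function $\mathcal N=f(\kappa^F)$ of this immersion is symmetric. If the height $\gamma_3(2\pi M)$ is zero, the two lines meet and $X$ is $12\pi M$-periodic.

From now on $L$ denotes the operator whose coefficients at $\theta$ are those of $L_{a(\theta)}$, with $a(\theta)$ extended evenly across $0$ and $2\pi M$. On $I_j\times E$, the function $\mathcal N$ depends smoothly on $\eps$, $v$, $x_j$ and the $j$-th node. Taylor's formula and \eqref{eq:Q} give
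\begin{equation}\label{eq:exp}
\mathcal N=\eps^2Q_{a_j}[\psi\circ R_j]+Lv+\ell_j(x_j)+O(M^{-3/2})\quad\text{in }C^{1/2}(I_j\times E).
\end{equation}
Here $R_j=R(\varphi_j,z_j)$, and $\ell_j$ is the derivative of $\mathcal N$ in $x_j$ at $\eps=0$, $v=0$, $x_j=0$.

Let us compute $\ell_j(x)$ for $x=(\dot\varphi,\dot z,\dot a,y)$. Translate $I_j$ to $[0,2\pi]$ and put
\[
t(x)=R_j^{-1}(\tau_\varphi\dot\varphi+\tau_z\dot z)\in e^\perp\cap\R^3,\qquad\hat\beta=\int_0^\theta\beta .
\]
Modulo tangential terms, a variation $\dot X$ of the unduloid is the radial variation $\inner{\dot X,\omega}-k\rho_\theta\inner{\dot X,e}$. Tangential terms do not matter, since $f=0$ on the unduloid. Hence $\ell_j(x)=L_{a_j}J_x$, where
\begin{align*}
J_x={}&\big(\hat\beta/k+\beta k\rho\rho_\theta\big)\inner{t(x),\omega}+\beta\inner{y,\omega}\\
&+\dot a\big(\beta\,\partial_a\rho+\hat\beta\rho_\theta\,\partial_a\log k\big)-\beta k\rho_\theta\inner{y,e}.
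\end{align*}
Near $0$ we have $J_x=0$. Near $2\pi$ it is a variation through unduloids. So $\ell_j(x)$ vanishes near both ends of the period. At $\theta=2\pi$, by \eqref{eq:m},
\begin{equation}\label{eq:cauchy}
\begin{aligned}
J_x&=\inner{\hat\beta t(x)/k+y,\omega}+\dot a,\\
\partial_\theta J_x&=m_1\inner{t(x),\omega}+m_0\big(\dot a\hat\beta\,\partial_a\log k-k\inner{y,e}\big).
\end{aligned}
\end{equation}
Thus $x$ is mapped isomorphically onto the six-dimensional space of Cauchy data of degree at most one. Green's formula for \eqref{eq:L} gives
\begin{equation}\label{eq:green}
\int w\,\ell_j(x)\,\omega=-\frac{m_1|E|}{n}\,t(x),\qquad\int w\,\ell_j(x)\,\rho_\theta=m_0|E|\,\dot a .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $M$ be large and let $h\in C^{1/2}(\R\times E)$ be symmetric. There are a symmetric function $v^*$ and vectors $x_j^*=(\dot\varphi_j,\dot z_j,\dot a_j,y_j^*)$ such that
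\[
Lv^*+\ell_j(x_j^*)=-h\quad\text{on }I_j\times E,\qquad0\le j<M.
\]
They are unique if the part of $v^*$ of degree at most one is required to have zero Cauchy data at every $\theta\in2\pi\mathbb Z$. This solution satisfies $\|v^*\|_{C^{2,1/2}}+\max_j|x_j^*|\le C\|h\|_{C^{1/2}}$, with $C$ independent of $M$. Up to errors $O(\|h\|_{C^{1/2}}/M)$,
\[
t(x_j^*)=\frac{n}{m_1|E|}\int_{I_j\times E}wh\,\omega,\qquad\dot a_j=-\frac{1}{m_0|E|}\int_{I_j\times E}wh\rho_\theta ,
\]
where $w,\rho,m_0,m_1$ are evaluated at $a_j$.
\end{lemma}

\begin{proof}
The operator $L$ preserves the degree of harmonics on $E$. In degrees at least two, $-(\Delta+n-1)$ is positive definite. So $L_0\colon C^{2,1/2}(\R\times E)\to C^{1/2}(\R\times E)$ is invertible on this part. Since $a_0$ is small, so is $L$, with a uniform bound. The solution is symmetric by uniqueness.

In degrees zero and one we have ordinary differential equations. Solve $Lv^*=-h-\ell_j(x)$ on $I_j$ with zero Cauchy data at the left end. The data at the right end are affine in $x$. Since $L-L_{a_j}=O(1/M)$, their linear part is the negative of \eqref{eq:cauchy} up to $O(1/M)$. They therefore vanish for exactly one $x=x_j^*$, and the bounds follow. The pieces, together with their reflections, form a $C^1$ solution of equations with $C^{1/2}$ right side. So the solution is $C^{2,1/2}$.

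Finally, integrate the equation over $I_j\times E$ against $w\omega$ and $w\rho_\theta$. The term $L_{a_j}v^*$ contributes nothing because of the zero Cauchy data. The two formulas now follow from \eqref{eq:green}.
\end{proof}

\subsection{Closing the chain}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\mathcal C$ be the set of tuples $(U,T,a,y,v)$ with the following properties.
\begin{itemize}
\item The function $U=(\varphi,z,\eta)$ on $[0,1]$ satisfies \eqref{eq:bc}, and
\[
\|U-U_0\|_\infty+|T-T_0|\le\delta,\qquad\operatorname{Lip}U\le1+\|U_0'\|_\infty .
\]
\item The function $a$ on $[0,1]$ satisfies $a(0)=a_0$ and $\operatorname{Lip}a\le\delta_2$.
\item The function $v$ is symmetric, and $\|v\|_{C^{2,1/2}}\le A/M$ and $|y_j|\le A/M$.
\end{itemize}
The constant $A$ is chosen below. We use the uniform topology for $U$ and $a$, and the $C^2$ topology for $v$. Symmetric functions are periodic, so $\mathcal C$ is compact and convex. Each element defines a chain, whose nodes are the values of $(\varphi,z,a)$ at the points $j/M$. We now define a self-map of $\mathcal C$. Below, $o(1)$ refers to $M\to\infty$ and is uniform on $\mathcal C$.

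Put $h=\mathcal N-Lv-\ell_j(x_j)$ on $I_j\times E$, and extend $h$ symmetrically. It belongs to $C^{1/2}$, since $\ell_j(x_j)$ vanishes near the ends of $I_j$. By \eqref{eq:exp},
\[
h=\frac TM\,Q_{a_j}[\psi\circ R_j]+O(M^{-3/2})\quad\text{in }C^{1/2}(I_j\times E).
\]
Only the error term depends on $A$. Let $v^*$ and $x_j^*$ be given by Lemma \ref{lem:chain}. Take $A$ large in terms of $\psi$, and then $M$ large. Then $\|v^*\|_{C^{2,1/2}}\le A/M$ and $|y_j^*|\le A/M$. By \eqref{eq:V},
\begin{equation}\label{eq:incr}
MR_j\,t(x_j^*)=T\,V(R_j,a_j)+o(1),\qquad M\dot a_j=T\,V_0(R_j,a_j)+o(1).
\end{equation}

Define $a^*$ by $a^*(0)=a_0$ and $(a^*)'=M\dot a_j$ on $(j/M,(j+1)/M)$. By \eqref{eq:incr} and Proposition \ref{prop:design}, $\operatorname{Lip}a^*\le\delta_2$ for large $M$. On the same interval put
\[
g=\Big(M\dot\varphi_j,\ M\dot z_j,\ \frac{k_{a_0}}{2\pi}\big(\gamma_3(2\pi(j+1))-\gamma_3(2\pi j)\big)\Big).
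\]
The last entry is $z_jk_{a_0}/k_{a_j}+o(1)$. By \eqref{eq:incr} and Proposition \ref{prop:design},
\[
\|g-G(U,T)\|_\infty\le C\delta^2+o(1),
\]
with $C$ independent of $\delta$ and $\psi$.

Let $DG$ be the derivative of $G$ along $(U_0,T_0)$. By nondegeneracy, there is a unique pair $(U^*,T^*)$ satisfying \eqref{eq:bc} and
\[
(U^*)'-DG\,(U^*-U,\ T^*-T)=g .
\]
The difference $(U^*-U_0,T^*-T_0)$ solves the linearized problem with right side
\[
g-G(U_0,T_0)-DG\,(U-U_0,\ T-T_0)=O(\delta^2)+o(1).
\]
Hence $\|U^*-U_0\|_{C^{0,1}}+|T^*-T_0|\le C\delta^2+o(1)$. We fix $\delta$ small, then $\psi$ and $A$, and finally take $M$ large. Then
\[
(U,T,a,y,v)\longmapsto(U^*,T^*,a^*,y^*,v^*)
\]
maps $\mathcal C$ into itself. It is continuous: along a convergent sequence in $\mathcal C$, the functions $h$ converge uniformly and stay bounded in $C^{1/2}$, so the bounds and the uniqueness in Lemma \ref{lem:chain} give convergence of the images. By Schauder's theorem there is a fixed point.

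At the fixed point $U'=g$, $a=a^*$, $y=y^*$ and $v=v^*$. So $x_j=x_j^*$ for all $j$, and
\[
\mathcal N=h+Lv^*+\ell_j(x_j^*)=0 .
\]
Moreover $k_{a_0}\gamma_3(2\pi M)/(2\pi M)=\eta(1)-\eta(0)=0$. Thus $X$ is an immersion of $(\R/12\pi M\mathbb Z)\times E$ with $f(\kappa^F)=0$.

It remains to show that $X$ is injective. The curve $t\mapsto k_{a_0}\gamma(2\pi Mt)/(2\pi M)$ is within $O(\delta)+o(1)$ of $\gamma_0$ in $C^1$. The same then holds for the closed curves that they generate. The one generated by $\gamma_0$ is embedded. So for small $\delta$ we have $|\gamma(\theta)-\gamma(\theta')|\ge c\operatorname{dist}(\theta,\theta')$ on $\R/12\pi M\mathbb Z$, with $c>0$ independent of $M$. Hence $X(\theta,\omega)=X(\theta',\omega')$ forces $\operatorname{dist}(\theta,\theta')\le C$. On intervals of bounded length, $X$ is within $o(1)$ in $C^1$ of an embedded unduloid. So $X$ is an embedding for large $M$, and its image is smooth by elliptic regularity.

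The function $\psi$ does not depend on $M$. Therefore $F=1+\sqrt{T/M}\,\psi\to1$ in $C^\infty$ as $M\to\infty$.
\end{proof}

\section{Free boundary hypersurfaces in a wedge}\label{sec:wedge}

In a wedge, half a period of the unduloid is enough. Its normals lie in a closed hemisphere, which lets us make the gauge even. In this section all functions are invariant under the orthogonal maps that fix $e$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Fix a small $a>0$, and choose $\theta_*\in(0,\pi)$ with $\kappa_n(\theta_*)\ne0$. Let $\sigma_*>0$ be the value of $\inner{\nu,e}$ at $\theta_*$. Choose smooth functions $\chi_\pm\ge0$ on $\Sp^n$, depending only on $\inner{\nu,e}^2$ and $\inner{\nu,d}$, with the following properties. They vanish where $|\inner{\nu,e}|\le\sigma_*/2$ and where $\pm\inner{\nu,d}\le0$, and they are positive at the normal $\nu(\theta_*,\pm d)$. For $t\in[0,1]$ put
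\[
\psi_t=\Lambda^{-2}\big(t\chi_++(1-t)\chi_-\big)\cos(\Lambda\inner{\nu,d}).
\]
By \eqref{eq:q}, $\B\,q(d)\ge0$, with strict inequality almost everywhere near $(\theta_*,\pm d)$. By Proposition \ref{prop:osc} we can fix $\Lambda$ so that
\begin{equation}\label{eq:signs}
\int w\,Q[\psi_0]\inner{\omega,d}\quad\text{and}\quad\int w\,Q[\psi_1]\inner{\omega,d}\quad\text{have opposite signs.}
\end{equation}

Let $F=1+\eps\psi_t$. For a small slope $\varsigma\ge0$, consider on $[0,\pi]\times E$ the hypersurface
\[
X=\theta\Big(\frac1k+\frac\varsigma\pi(\rho+u)\inner{\omega,d}\Big)e+(\rho+u)\,\omega .
\]
Its two boundary components lie in the hyperplanes $\inner{x,e}=0$ and $\inner{x,e-\varsigma d}=\pi/k$. We look for $(u,k,\alpha)$, with $\alpha\in\R$ and $u$ orthogonal to $\cos\theta$ and $\inner{\omega,d}$, such that
\[
f(\kappa^F)=\alpha\inner{\omega,d},\qquad\inner{\nu^F,e}\big|_{\theta=0}=0,\qquad\inner{\nu^F,e-\varsigma d}\big|_{\theta=\pi}=0 .
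\]

For $\eps=\varsigma=0$ a solution is $(0,k_a,0)$. The linearized boundary operators there are $-k_au_\theta$. So the linearized problem is the Neumann problem for $Lu+\dot kN_k-\alpha\inner{\omega,d}$. By even reflection and Lemma \ref{lem:inv}, it is uniquely solvable in $C^{2,1/2}$. The implicit function theorem gives a solution for small $(\eps,\varsigma)$, depending smoothly on $(t,\eps,\varsigma)$.

Let $\varsigma=0$. Since $F=1$ near $E$, the boundary conditions say exactly that $u_\theta=0$. Since $\psi_t$ is even in $\inner{\nu,e}$, the functions $u_1$ and $Q[\psi_t]$ are even in $\theta$. Hence $(u,k,\alpha)=(\eps u_1,k_a+\eps k_1,0)+O(\eps^2)$. Integrating the equation against $w\inner{\omega,d}$ and using \eqref{eq:Q}, we get
\[
\alpha\int w\inner{\omega,d}^2=\eps^2\int w\,Q[\psi_t]\inner{\omega,d}+O(\eps^3).
\]
Fix a small $\eps>0$. By \eqref{eq:signs}, $\alpha$ has opposite signs at $t=0$ and $t=1$. This remains true for every sufficiently small $\varsigma>0$. So for each such $\varsigma$ there is a $t$ with $\alpha=0$.

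We obtain an embedded solution of $f(\kappa^F)=0$ with anisotropic free boundary in a translate of a wedge of opening $\arctan\varsigma$. It is smooth up to the boundary by Schauder theory for oblique boundary conditions. It joins the two faces, and it misses the edge, which is at distance about $\pi/(k\varsigma)$. Its curvatures are close to $(1,\dots,1,0)$, so it is not part of a Wulff shape.

All its normals satisfy $\inner{\nu,e}>-\sigma_*/2$, and $F=1$ where $|\inner{\nu,e}|\le\sigma_*/2$. We may therefore replace $F(\nu)$ by $F(-\nu)$ on the hemisphere $\inner{\nu,e}<0$ without affecting the solution. The new gauge is even, and it is $O(\eps)$-close to $1$ in every $C^j$ norm.

Finally, any two wedges differ by an invertible linear map. Apply this map to both $\Sigma$ and $K$. It carries $\nu^F$ to the new anisotropic normal, because it preserves parallelism of tangent planes. So it preserves $\kappa^F$, the free boundary condition and the central symmetry of $K$.
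\end{proof}

\section{Alexandrov type theorem for linear relations}\label{sec:linear}

Here $n=2$. We follow the method of Montiel and Ros \cite{MR} in the form given in \cite{MMY}. The difference is that we integrate the Jacobian exactly instead of using the arithmetic--geometric mean inequality.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
A closed surface can be translated into a wedge, so we treat the two cases together. Let $\Omega$ be the region enclosed by $\Sigma$ and $\partial\mathbf W$. We drop the superscript $F$ from the curvatures and order them so that $\kappa_1\ge\kappa_2$. Since $\kappa_1+\kappa_2(1+b\kappa_1)=\lambda>0$, we have $\kappa_1>0$.

Put $H_1=(\kappa_1+\kappa_2)/2$ and $H_2=\kappa_1\kappa_2$. The Minkowski formulae for free boundary surfaces in a wedge \cite[Theorem 1.1]{MMY} state that
\[
\int_\Sigma F(\nu)=\int_\Sigma H_1\inner{x,\nu},\qquad\int_\Sigma H_1F(\nu)=\int_\Sigma H_2\inner{x,\nu}.
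\]
Together with the equation and the divergence theorem, they give
\begin{equation}\label{eq:mink}
\int_\Sigma(2+bH_1)F(\nu)=\lambda\int_\Sigma\inner{x,\nu}=3\lambda|\Omega| .
\end{equation}

Let $y\in\Omega$, and let $t>0$ be the first value for which $y+tK$ meets $\Sigma$, say at $x$. Put $P=(x-y)/t$, and let $\xi$ be the outer normal of $K$ at $P$. As in \cite{MMY}, the point $x$ is not on $\partial\Sigma$. Suppose otherwise. The interior of $(y+tK)\cap\mathbf W$ lies in $\Omega$. Comparing tangent cones at $x$ gives $\nu=c_0\xi+\sum c_in_i$ with nonnegative coefficients, where the sum is over the faces through $x$. On the other hand,
\[
\inner{\nu^F-P,\nu}\ge0,\qquad\inner{\nu^F-P,\xi}\le0,\qquad\inner{\nu^F-P,n_i}=\inner{y,n_i}/t<0 .
\]
So the coefficients of the $n_i$ vanish. Then $\nu=\xi$ and $\nu^F=P$, which contradicts the strict inequality.

Thus $x$ is an interior point of tangency, so $y=x-t\nu^F(x)$ and $t\le1/\kappa_1(x)$. The area formula gives
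\begin{equation}\label{eq:vol}
|\Omega|\le\int_\Sigma F(\nu)\int_0^{1/\kappa_1}(1-t\kappa_1)(1-t\kappa_2)\,dt=\int_\Sigma F(\nu)\,\frac{3\kappa_1-\kappa_2}{6\kappa_1^2}.
\end{equation}
Using $\lambda=\kappa_1+\kappa_2+b\kappa_1\kappa_2$, one checks that
\[
2+bH_1-\lambda\,\frac{3\kappa_1-\kappa_2}{2\kappa_1^2}=\frac{(1+b\kappa_1)(\kappa_1-\kappa_2)^2}{2\kappa_1^2}.
\]
By \eqref{eq:mink} and \eqref{eq:vol}, the integral of this function against $F(\nu)$ is at most zero. Since $1+b\kappa_1>0$, we get $\kappa_1=\kappa_2>0$ everywhere. A connected surface with this property is part of a Wulff shape \cite{HL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Put $P=1/h'$. For $f=h(\kappa_1)+h(\kappa_2)-h(\lambda)-h(0)$, formula \eqref{eq:B} gives
\[
P(0)^2P(\lambda)^2\,\B(\lambda,0)=\frac2\lambda\big(P(\lambda)-P(0)\big)-P'(\lambda)-P'(0).
\]
If (1) or (2) holds, this vanishes for all $\lambda>0$, by Theorem \ref{thm:closed} or Theorem \ref{thm:wedge}. The solutions of the resulting linear differential equation are $P(\lambda)=P(0)+P'(0)\lambda+c\lambda^2$. By analyticity, (3) follows.

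Conversely, let $P(t)=p_0+p_1t+p_2t^2$ and put $b=(p_1+p_2\lambda)/p_0$. The set $f=0$ is a connected curve through $(\lambda,0)$, and it solves $d\kappa_2/d\kappa_1=-P(\kappa_2)/P(\kappa_1)$. On the curve $\kappa_1+\kappa_2+b\kappa_1\kappa_2=\lambda$ we have
\[
P(\kappa_2)(1+b\kappa_1)-P(\kappa_1)(1+b\kappa_2)=(\kappa_2-\kappa_1)(p_1+p_2\lambda-bp_0)=0 .
\]
So this curve solves the same equation, and it contains the set $f=0$. Along it, $(1+b\kappa_1)(1+b\kappa_2)=1+b\lambda=P(\lambda)/p_0>0$. Both factors are positive at $(\lambda,0)$, hence on the whole set $f=0$. Theorem \ref{thm:linear} now gives (1) and (2).
\end{proof}

\end{document}
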